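\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\em #1}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Avs}{\mathrm{Av}_{\mathrm s}}
\newcommand{\les}{\preceq_{\mathrm s}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tt}{\mathcal T}

\begin{document}

\title{Well-quasi-order under homomorphic images: a decision procedure, and the missing dichotomy for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
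We study classes of finite structures that are defined by forbidding finitely many homomorphic images. Huczynska and Ru\v{s}kuc determined when such a class is well-quasi-ordered for a single forbidden graph, digraph or tournament, under both the standard and the strong homomorphic image ordering. They left one case open: graphs under the strong ordering. We settle this case. The class is well-quasi-ordered if, and only if, the forbidden graph is complete, or is a complete graph on at least three vertices with one edge removed. For the standard ordering we solve the general decision problem: over every finite relational signature, and for any finite number of forbidden images, well-quasi-order is decidable in polynomial time. The procedure checks the input against a finite list of antichains, built from \emph{sunflowers}, which we prove to be complete.
\end{abstract}

\section{Introduction}
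\label{sec:intro}

A \emph{well-quasi-order} (WQO) is a quasi-order with no infinite antichain and no infinite strictly descending chain. In a WQO, every downward closed set is described by finitely many obstructions, and this finiteness underlies many algorithms in combinatorics and verification.

Most natural orderings of finite structures are not WQOs. One therefore asks which subclasses are, and in particular whether this can be read off from a finite list of obstructions \cite{Cherlin,CL}. For graphs, the classical answers are those of Damaschke \cite{Damaschke} for one forbidden induced subgraph and of Ding \cite{Ding} for forbidden subgraphs.

Huczynska and Ru\v{s}kuc \cite{HR15,HRsurvey} began the study of the dual orderings, in which a structure is made smaller by identifying points. We write $A\preceq B$ if there is a surjective homomorphism from $B$ to $A$. We write $A\les B$ if there is one under which, in addition, every related tuple of $A$ is the image of a related tuple of $B$. These are the \emph{standard} and the \emph{strong homomorphic image ordering}. Graphs are taken to be reflexive, so that adjacent vertices may be identified.

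In \cite{HR17}, they classified the WQO classes of graphs, digraphs and tournaments that have a single obstruction. The classification is complete except for graphs under the strong ordering. The following two examples show where the difficulty lies. Call a vertex \emph{universal} if it is adjacent to every vertex.

\begin{example}[Complements of matchings]
\label{eg:cocktail}
Let $M_n$ be the complete graph on $a_1,\ldots,a_n,b_1,\ldots,b_n$ with the $n$ edges $a_ib_i$ removed. It has no universal vertex, but identifying $a_i$ with $a_j$ creates one. Hence these graphs contain an infinite antichain, and a class can only be WQO if one of its obstructions is an image of arbitrarily large $M_n$. Such an image is a complete graph on $m$ vertices with $k$ disjoint edges removed, where $2k<m$. This graph is called $N_{m,k}$ in \cite{HR17}, from which we take the example.
\end{example}

\begin{example}[Spiders]
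\label{eg:spider}
Let $W_n$ be obtained from $M_n$ by deleting all edges between distinct vertices $b_i$ and $b_j$. The same argument gives an infinite antichain. For the standard ordering this is no new constraint, since $M_n\preceq W_n$. For the strong ordering it is. Every strong image of $W_n$ is the union of a clique and an independent set, so it has no induced $4$-cycle. In particular it is not $N_{m,k}$ for any $k\ge2$.
\end{example}

\subsection*{Contributions}

\noindent\emph{(i) The missing dichotomy.} The graphs that do not have $O$ as a strong image are WQO by $\les$ if, and only if, $O$ is $K_m$ for some $m\ge1$, or $K_m-e$ for some $m\ge3$ (Thm.~\ref{thm:dichotomy}). This completes the classification of \cite{HR17}. We derive it from a criterion that applies to any finite set of obstructions (Thm.~\ref{thm:four}).

\noindent\emph{(ii) Decidability in every signature.} For the standard ordering we give a necessary and sufficient condition for WQO, valid for any finite relational signature and any finite set of obstructions (Thm.~\ref{thm:standard}). It allows symmetry and reflexivity axioms, and so covers graphs, digraphs and uniform hypergraphs. For a fixed signature it can be tested in polynomial time.

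\noindent\emph{(iii) A limit to such criteria.} For the strong ordering, the decision problem over one fixed signature is at least as hard as the WQO problem for finitely many forbidden induced subgraphs (Prop.~\ref{prop:hard}).

We do not decide WQO under the strong ordering for all finite sets of graphs. Sec.~\ref{sec:related} states exactly which sets remain.

\subsection*{The decision problem}

Let $\Kk$ be an ambient class of structures, such as the graphs or the $3$-uniform hypergraphs.

\smallskip
\noindent\fbox{\begin{minipage}{.95\columnwidth}
For a finite set $\Oo\subseteq\Kk$ of \defn{obstructions}, let
\begin{align*}
\Av(\Oo)&=\{A\in\Kk : O\preceq A\text{ for no }O\in\Oo\},\\
\Avs(\Oo)&=\{A\in\Kk : O\les A\text{ for no }O\in\Oo\}.
\end{align*}
Given $\Oo$, the \defn{standard WQO problem} asks whether $\Av(\Oo)$ is WQO by $\preceq$. The \defn{strong WQO problem} asks whether $\Avs(\Oo)$ is WQO by $\les$.
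\end{minipage}}

\subsection*{Holes and sunflowers}

It is convenient to look at the tuples that are absent from a relation, which we call \emph{holes}. A \emph{sunflower} is a structure whose holes share a common kernel and are otherwise disjoint. The graph $M_n$ is one, with empty kernel. We use the sunflowers in which at least two coordinates of each hole lie outside the kernel. They come in finitely many shapes, and they have three properties.
\begin{compactenum}[(P1)]
\item Identifying points of different petals creates a point that lies in no hole. So each shape yields an infinite antichain.
\item A small structure is an image of a large sunflower only if it is also an image of every structure whose holes contain that sunflower.
\item If the holes of a structure contain no large sunflower, then a bounded set of points covers all but at most one coordinate of every hole.
\end{compactenum}
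By (P1), the obstructions of a WQO class must exclude large sunflowers of every shape. By (P2) they then exclude them as configurations of holes as well. By (P3) and Dickson's lemma, this is enough for WQO.

\subsubsection*{Outline}
Sec.~\ref{sec:prelims} fixes terminology. Sec.~\ref{sec:standard} treats the standard ordering and Sec.~\ref{sec:strong} the strong ordering. Sec.~\ref{sec:examples} applies the criteria to graphs and hypergraphs, and Sec.~\ref{sec:related} discusses earlier work and open cases. The appendices contain the proofs omitted from the main text.

\section{Technical preliminaries}
\label{sec:prelims}

\subsection{Structures and kinds}

Signatures are finite and relational, and all arities are positive. Structures are finite and nonempty, and are considered up to isomorphism. We write $|A|$ for the number of points of $A$. The \emph{equality type} of a tuple $(t_1,\ldots,t_r)$ is the equivalence relation $\{(i,j):t_i=t_j\}$ on its coordinates.

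\begin{definition}
A \defn{kind} $\Kk$ is specified by a signature and, for each symbol $R$,
\begin{compactenum}[(i)]
\item a group $\Gamma_R$ of permutations of the coordinates of $R$, and
\item a set of \emph{forced} equality types, closed under $\Gamma_R$ and under coarsening.
\end{compactenum}
A structure $A$ belongs to $\Kk$ if each $R^A$ is invariant under $\Gamma_R$ and contains every tuple of a forced equality type.
\end{definition}

Trivial groups and no forced types give all structures of the signature. \emph{Graphs} have one symmetric binary relation, with the type of $(x,x)$ forced. When speaking of edges, cliques and independent sets of graphs, we ignore the loops.

A \defn{hole} of $A$ is a pair $(R,t)$, where $t$ is a tuple of points of the arity of $R$ and $t\notin R^A$. The holes of a member of $\Kk$ are closed under the groups $\Gamma_R$. A point is \defn{universal} if it occurs in no hole. We write $A\into B$ if some injection from $A$ to $B$ sends every hole to a hole.

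\subsection{The two orderings}

A map $f:B\to A$ is a homomorphism exactly when every preimage of a hole is a hole. As above, $A\preceq B$ if there is a surjective homomorphism $f:B\to A$, and $A\les B$ if there is one with $f(R^B)=R^A$ for all $R$. Both are partial orders, and $\les$ is contained in $\preceq$. A class is WQO exactly when every infinite sequence in it has terms $A_i$ below $A_j$ with $i<j$.

A \emph{retraction} is a homomorphism onto an induced substructure that fixes this substructure pointwise. If $B$ retracts onto $A$, then $A\les B$.

\begin{lemma}
\label{lem:dump}
If $O$ has a universal point, then $O\preceq A$ if, and only if, $O\into A$.
\end{lemma}
\begin{proof}
Any right inverse of a surjective homomorphism $A\to O$ is an injection that sends holes to holes. Conversely, let $g:O\to A$ be such an injection. Define $f:A\to O$ to be $g^{-1}$ on the range of $g$, and to send all other points to a fixed universal point. A hole $(R,t)$ of $O$ avoids this point. So its only preimage is $(R,g(t))$, which is a hole.
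\end{proof}

\subsection{Tools}

Besides the finite Ramsey theorem, we use two classical results. \emph{Dickson's lemma} \cite{Dickson} says that $\mathbb N^d$ is WQO componentwise. The \emph{sunflower lemma} of Erd\H{o}s and Rado \cite{ER} says that for all $a$ and $s$ there is $N$ with the following property: any $N$ distinct sets of size at most $a$ include $s$ sets whose pairwise intersections are all equal.

\section{The standard ordering}
\label{sec:standard}

Throughout this section we fix a kind $\Kk$, and let $a$ be its largest arity.

\begin{definition}
\label{def:sunflower}
A \defn{shape} is a triple $p=(R,\sim,P)$, where $\sim$ is an equality type for $R$ that is not forced, and $P$ is a union of $\sim$-classes containing at least two coordinates.

For $n\ge1$, the \defn{sunflower} $S_p(n)$ has a point $c$ for each $\sim$-class $c$ outside $P$, and points $(c,1),\ldots,(c,n)$ for each $\sim$-class $c$ inside $P$. The former make up the \emph{kernel}. The points $(c,i)$ make up the $i$th \emph{petal}. Let $t_i$ be the tuple whose entry at a coordinate of class $c$ is $(c,i)$ if $c\subseteq P$, and $c$ otherwise. The holes of $S_p(n)$ are the pairs $(R,t)$ with $t$ in the $\Gamma_R$-orbit of some $t_i$. There are no others.

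A structure $O$ \defn{blocks} $p$ if it has a universal point and $O\into S_p(|O|)$.
\end{definition}

There are finitely many shapes, and each $S_p(n)$ belongs to $\Kk$. The two coordinates required in $P$ may be in the same class. For example, a missing loop $(x,x)$ can form a petal on its own.

\begin{theorem}[Decidability]
\label{thm:standard}
For a finite set $\Oo\subseteq\Kk$, the following are equivalent.
\begin{compactenum}[(i)]
\item $\Av(\Oo)$ is WQO by $\preceq$.
\item Every shape is blocked by some member of $\Oo$.
\item $\Av(\Oo)$ is WQO by $\les$.
\end{compactenum}
The standard WQO problem is decidable uniformly in $\Kk$, and in polynomial time for each fixed $\Kk$.
\end{theorem}

The proof rests on four lemmas. The first explains the two coordinates in Def.~\ref{def:sunflower}: one of them serves to identify the petal while the other is changed.

\begin{lemma}
\label{lem:rigid}
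If $O\preceq S_p(n)$ and $n>|O|$, then $O$ blocks $p$.
\end{lemma}
\begin{proof}
Let $f:S_p(n)\to O$ be a surjective homomorphism. Since $n>|O|$, there are points $x$ and $y$ in different petals with the same image $z$. We show that $z$ is universal.

Suppose that a hole of $O$ has $z$ at coordinate $k$. By surjectivity it has a preimage $u$ with $u_k=x$, and $u$ is a hole. Every hole of $S_p(n)$ meets exactly one petal, and does so in at least two coordinates. So $u$ has an entry in the petal of $x$ at some coordinate other than $k$. Now replace the $k$th entry of $u$, and only that entry, by $y$. The result is a preimage of the same hole, so it is a hole. But it meets two petals, a contradiction.

By Lem.~\ref{lem:dump}, $O\into S_p(n)$. The injection meets at most $|O|$ petals. Renumbering them gives $O\into S_p(|O|)$.
\end{proof}

Call a set $K$ of points of $A$ a \defn{cover} if, in every hole of $A$, at most one coordinate has its entry outside $K$.

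\begin{lemma}
\label{lem:cover}
For each $q\ge2$ there is $c$ such that every $A\in\Kk$ either has a cover of size at most $c$, or satisfies $S_p(q)\into A$ for some shape $p$.
\end{lemma}

Outside a cover, points do not interact through holes. A structure is then described by a vector of multiplicities, and surplus points can be folded onto others.

\begin{lemma}
\label{lem:dickson}
For each $c$, the members of $\Kk$ that have a cover of size at most $c$ are WQO by $\les$.
\end{lemma}

\begin{lemma}
\label{lem:poly}
For a fixed shape $p$, one can test in polynomial time whether a given $O\in\Kk$ blocks $p$.
\end{lemma}

These three lemmas are proved in App.~\ref{apx:standard}.

\paragraph*{Proof of Thm.~\ref{thm:standard}}
Let $q\ge2$ bound the sizes of the members of $\Oo$.

(i)$\Rightarrow$(ii). Suppose that no member of $\Oo$ blocks $p$. By Lem.~\ref{lem:rigid}, $S_p(n)\in\Av(\Oo)$ for all $n>q$. Choose $n_1>q$ and $n_{i+1}>|S_p(n_i)|$, and let $i<j$. Then $S_p(n_j)\not\preceq S_p(n_i)$ by cardinality. A sunflower has no universal point, so $S_p(n_i)\not\preceq S_p(n_j)$ by Lem.~\ref{lem:rigid}. Thus $\Av(\Oo)$ contains an infinite antichain.

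(ii)$\Rightarrow$(iii). Let $A\in\Av(\Oo)$, and suppose that $S_p(q)\into A$ for some $p$. Take $O\in\Oo$ that blocks $p$. Then
\[
O\into S_p(|O|)\into S_p(q)\into A,
\]
so $O\preceq A$ by Lem.~\ref{lem:dump}, a contradiction. By Lem.~\ref{lem:cover}, the members of $\Av(\Oo)$ therefore have covers of bounded size, and Lem.~\ref{lem:dickson} applies.

(iii)$\Rightarrow$(i) holds because $\les$ is contained in $\preceq$.

Finally, (ii) is a finite check given $\Kk$ and $\Oo$. For fixed $\Kk$ the number of shapes is constant, and Lem.~\ref{lem:poly} gives the time bound. \qed

\section{The strong ordering}
\label{sec:strong}

\subsection{The dichotomy for graphs}

In this subsection $\Kk$ is the kind of graphs. We write $K_m-e$ for the complete graph $K_m$ with one edge removed.

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
Let $O$ be a graph. Then $\Avs(\{O\})$ is WQO by $\les$ if, and only if, $O=K_m$ for some $m\ge1$, or $O=K_m-e$ for some $m\ge3$.
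\end{theorem}

We prove a statement about arbitrary finite sets of obstructions. It involves the graphs of Ex.~\ref{eg:cocktail} and Ex.~\ref{eg:spider}, and two further sequences.

\begin{definition}
\label{def:four}
The graphs $M_n,W_n,C_n,T_n$ have vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$. In each of them the $a_i$ form a clique. The other edges are as follows.
\begin{center}
\begin{tabular}{c|l|c}
 & the $b_j$ form & $a_ib_j$ is an edge iff\\ \hline
$M_n$ & a clique & $i\ne j$\\
$W_n$ & an independent set & $i\ne j$\\
$C_n$ & a clique & $i\le j$\\
$T_n$ & an independent set & $i\le j$
\end{tabular}
\end{center}
Let $\Mm$ be the class of graphs that have a universal vertex and are induced subgraphs of some $M_n$. Define $\Ww$, $\Cc$ and $\Tt$ likewise.
\end{definition}

Here $C_n$ is the complement of a chain graph (not a cycle), and $T_n$ is a threshold graph. A graph is in $\Mm$ exactly when it has a universal vertex and its non-edges form a matching. Membership of $O$ in any of the four classes is decidable, since it suffices to take $n=|O|$.

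\begin{theorem}
\label{thm:four}
Let $\Oo$ be a finite set of graphs.
\begin{compactenum}[(i)]
\item If $\Oo$ is disjoint from $\Mm$, or from $\Ww$, then $\Avs(\Oo)$ contains an infinite antichain.
\item If $\Oo$ meets each of $\Mm$, $\Ww$, $\Cc$ and $\Tt$, then $\Avs(\Oo)$ is WQO by $\les$.
\end{compactenum}
\end{theorem}

Two disjoint sets of vertices are \emph{joined} if there is an edge between them. A \defn{realisation} of $H$ in $G$ assigns pairwise disjoint nonempty sets of vertices of $G$ to the vertices of $H$, so that two sets are joined exactly when the corresponding vertices are adjacent. Thus $H\les G$ exactly when there is a realisation whose sets partition $G$. Realisations compose, and every induced subgraph of $G$ has a realisation in $G$.

\begin{lemma}
\label{lem:realise}
If $O$ has a universal vertex and a realisation in $G$, then $O\les G$.
\end{lemma}
\begin{proof}
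Add all unused vertices of $G$ to the set of a universal vertex. This set was already joined to all the others.
\end{proof}

\begin{lemma}
\label{lem:images}
Let $n>|O|$. If $O\les M_n$ then $O\in\Mm$, and if $O\les W_n$ then $O\in\Ww$.
\end{lemma}
\begin{proof}
Take a partition that realises $O$. In both cases some part contains two vertices $a_i$ and $a_j$. Every other vertex is adjacent to one of these, so $O$ has a universal vertex.

In $M_n$ each vertex has just one non-neighbour. So each part fails to be joined to at most one other part, and $O\in\Mm$.

In $W_n$, the parts that contain some $a_i$ form a clique of $O$, and the remaining parts form an independent set. Suppose that a part $X\ni a_i$ is not joined to a part $Y$. The only non-neighbour of $a_i$ is $b_i$, so $Y=\{b_i\}$. Thus $X$ determines $Y$. Also $Y$ determines $i$, and hence $X$. So the non-edges between the clique and the independent set form a matching. Any such graph is an induced subgraph of $W_{|O|}$.
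\end{proof}

Vertices $x$ and $y$ are \emph{twins} if they have the same neighbours outside $\{x,y\}$. Equivalently, exchanging them is an automorphism. This is an equivalence relation. Each class is a clique or an independent set, and between two classes there are either all edges or none. The number of classes is the \emph{neighbourhood diversity}.

\begin{lemma}
\label{lem:twins}
Graphs of bounded neighbourhood diversity are WQO by $\les$.
\end{lemma}

The next lemma is known. It is a graph form of a result on matrices of Ding, Oporowski, Oxley and Vertigan \cite{DOOV}; see Lozin \cite{Lozin}. App.~\ref{apx:strong} contains proofs of it and of Lem.~\ref{lem:twins}.

\begin{lemma}
\label{lem:ramsey}
For each $n$, every graph of sufficiently large neighbourhood diversity has $2n$ distinct vertices $u_1,\ldots,u_n,v_1,\ldots,v_n$ as follows. Each of the two sides $\{u_i\}$ and $\{v_i\}$ is a clique or an independent set. Moreover, the condition for $u_iv_j$ to be an edge is one of $i=j$, $i\ne j$ and $i\le j$.
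\end{lemma}

Up to symmetry, this leaves nine configurations. Identifying vertices reduces them to four.

\begin{lemma}
\label{lem:reduce}
A class of graphs that is closed under strong images and has unbounded neighbourhood diversity includes one of $\Mm$, $\Ww$, $\Cc$ and $\Tt$.
\end{lemma}
\begin{proof}
One of the configurations of Lem.~\ref{lem:ramsey} occurs in members of the class for arbitrarily large $n$. We show that there is $X\in\{M,W,C,T\}$ such that every $X_m$ has a realisation in a member.

\emph{Condition $i\ne j$.} If both sides are cliques we have $M_n$. If exactly one is, we have $W_n$. Suppose that both are independent. Pair up the indices $1,\ldots,2m$, write $i'$ for the partner of $i$, and put $Z_i=\{u_i,v_{i'}\}$. Distinct sets $Z_i$ and $Z_j$ are joined exactly when $i\ne j'$ or $j\ne i'$, that is, when $j\ne i'$. So they realise $M_m$.

\emph{Condition $i=j$.} Let $m\ge2$, and re-index $m(m-1)$ of the edges $u_iv_i$ by the ordered pairs $(k,l)$ with $1\le k,l\le m$ and $k\ne l$. Put
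\[
U_k=\{u_{(k,l)}: l\ne k\},\qquad V_l=\{v_{(k,l)}: k\ne l\}.
\]
Then $U_k$ and $V_l$ are joined exactly when $k\ne l$. The sets $U_k$ are pairwise joined or pairwise not joined, and so are the sets $V_l$. This realises a configuration of the previous case, and we compose the two realisations.

\emph{Condition $i\le j$.} If both sides are cliques we have $C_n$. If exactly one is, we have $T_n$, after exchanging the sides and reversing the indices if necessary. Suppose that both are independent. For $0\le k<m$ put
\[
Z_k=\{v_{4k+1},u_{4k+3}\},\qquad Z'_k=\{v_{4k+2},u_{4k+4}\}.
\]
Within $Z_k\cup Z'_k$, each index of a $u$ exceeds each index of a $v$. So $Z_k$ and $Z'_k$ are not joined. If $k<l$, then each $u$ in $Z_k\cup Z'_k$ is adjacent to each $v$ in $Z_l\cup Z'_l$. So all other pairs are joined, and these sets realise $M_m$.

Every induced subgraph of every $X_m$ now has a realisation in a member of the class. By Lem.~\ref{lem:realise}, those that have a universal vertex belong to the class.
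\end{proof}

\paragraph*{Proof of Thm.~\ref{thm:four}}
(i) Suppose that $\Oo$ is disjoint from $\Ww$. The case of $\Mm$ is identical. By Lem.~\ref{lem:images}, $W_n\in\Avs(\Oo)$ for all large $n$. Since $W_m$ has no universal vertex, the same lemma shows that $W_m$ is not a strong image of $W_n$ when $n>2m$. Nor is $W_n$ an image of the smaller graph $W_m$. So the graphs $W_{3^i}$, for all large $i$, form an infinite antichain.

(ii) The class $\Avs(\Oo)$ is closed under strong images and includes none of the four classes. By Lem.~\ref{lem:reduce} it has bounded neighbourhood diversity, and Lem.~\ref{lem:twins} applies. \qed

\paragraph*{Proof of Thm.~\ref{thm:dichotomy}}
If $\Avs(\{O\})$ is WQO, then $O\in\Mm\cap\Ww$ by Thm.~\ref{thm:four}(i). As $O\in\Mm$, any two non-edges of $O$ would span an induced $4$-cycle. As $O\in\Ww$, it is the union of a clique and an independent set, and has no such cycle. So $O$ has at most one non-edge. It also has a universal vertex, so it is one of the stated graphs.

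Conversely, in each of $M_m$, $W_m$, $C_m$ and $T_m$ the vertices $a_1,\ldots,a_m$ induce $K_m$. Let $m\ge3$. The vertices $a_1,\ldots,a_{m-1},b_{m-2}$ induce $K_m-e$ in each of the four graphs. The missing edge is $a_{m-2}b_{m-2}$ in the first two, and $a_{m-1}b_{m-2}$ in the last two. Both $K_m$ and $K_m-e$ have a universal vertex. So they lie in all four classes, and Thm.~\ref{thm:four}(ii) applies. \qed

\subsection{Hardness at higher arity}

The proof of Thm.~\ref{thm:standard} uses the fact that a standard image may discard holes freely. A strong image may not, and with repeated coordinates this lets it imitate an induced subgraph.

\begin{proposition}
\label{prop:hard}
Let $\Kk$ consist of all structures with one unary and one $4$-ary relation. From a finite set $\mathcal F$ of graphs one can compute a finite set $\Oo\subseteq\Kk$ with the following property. The class $\Avs(\Oo)$ is WQO by $\les$ if, and only if, the graphs with no induced subgraph in $\mathcal F$ are WQO by the induced subgraph relation.
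\end{proposition}

The proof, in App.~\ref{apx:strong}, records an edge $xy$ as a hole $(x,x,y,y)$. This hole survives in an image only if neither $x$ nor $y$ is identified with another point.

\section{Examples}
\label{sec:examples}

\subsection{Graphs}

There is a single shape, and its sunflowers are the graphs $M_n$. A graph blocks it exactly when it lies in $\Mm$. So $\Av(\Oo)$ is WQO if, and only if, $\Oo$ contains some $N_{m,k}$ with $2k<m$. For one obstruction this is the characterisation in \cite{HR17}.

The two orderings first differ at $N_{5,2}$, the wheel with four spokes. The class $\Av(\{N_{5,2}\})$ is WQO and $\Avs(\{N_{5,2}\})$ is not.

Let $Q$ be a triangle with a pendant edge. It has a universal vertex. It is induced by $a_1,a_2,b_2,b_3$ in $W_3$, and by $a_1,a_2,a_3,b_1$ in both $C_3$ and $T_3$. So $\Avs(\{N_{5,2},Q\})$ is WQO by Thm.~\ref{thm:four}, although by Thm.~\ref{thm:dichotomy} neither obstruction suffices alone.

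\subsection{Graphs with optional loops}

If loops are no longer forced, there is a second shape. Its sunflowers are the loopless complete graphs. It is blocked by a single edge with a loop at exactly one end. The first shape is blocked by the reflexive path on three vertices. Neither of these blocks the other shape, because injections preserve equality types. So under the standard ordering the two together define a WQO class, and neither does so alone.

\subsection{Uniform hypergraphs}

Take one relation of arity $r\ge2$, invariant under all permutations, and force all tuples with a repeated entry. Holes are then non-edges, that is, $r$-element sets. Up to isomorphism there is one sequence of sunflowers for each petal size $s\in\{2,\ldots,r\}$.

A hypergraph with a universal vertex and at most one non-edge blocks every shape. One with at least two non-edges blocks the shapes of petal size $s$ exactly when it has a universal vertex and all pairs of its non-edges intersect in the same set of size $r-s$. It therefore serves for at most one value of $s$. Hence a WQO class $\Av(\Oo)$ either has an obstruction with at most one non-edge, or has at least $r-1$ obstructions.

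\section{Related work and further directions}
\label{sec:related}

\paragraph{Homomorphic image orderings}
The orderings and the WQO question for them are due to Huczynska and Ru\v{s}kuc \cite{HR15,HRsurvey}. They showed that the classes of all graphs, all digraphs and all tournaments are not WQO, whereas trees are. The closest work to ours is their classification for one obstruction \cite{HR17}. Our sunflowers generalise their antichain of complements of matchings. Thm.~\ref{thm:standard} passes from one obstruction and one binary relation to arbitrary finite sets and signatures, and Thm.~\ref{thm:dichotomy} supplies the case that they left open. Tournaments and irreflexive graphs are not kinds in our sense, and we add nothing on them.

\paragraph{Other orderings}
Dichotomies for one obstruction are known for induced subgraphs \cite{Damaschke}, subgraphs \cite{Ding}, induced minors \cite{BKRT} and contractions \cite{KRT}. Cherlin and Latka \cite{CL} showed, in a general setting, that for a bounded number of obstructions WQO can be tested against finitely many antichains. Their argument does not exhibit the antichains; see \cite{Cherlin} for the resulting decision problems. For the standard ordering, our list is explicit and does not depend on the number of obstructions. Ironmonger and Ru\v{s}kuc \cite{IR} study the corresponding decision problems for consecutive orderings.

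\paragraph*{Future directions}
Thm.~\ref{thm:four} decides the strong WQO problem for a finite set of graphs unless the set meets both $\Mm$ and $\Ww$ and misses at least one of $\Cc$ and $\Tt$. We do not know whether this remaining case is decidable. The class then includes all of $\Cc$ or all of $\Tt$, so its neighbourhood diversity is unbounded and Lem.~\ref{lem:twins} no longer applies. We also leave open the strong WQO problem in general signatures.

\paragraph*{Conclusion}
We have completed the classification of the WQO classes of graphs with one forbidden homomorphic image. We have also shown that, for the standard ordering, WQO is decidable for any finite set of obstructions in any finite relational signature. In both results, every failure of WQO is witnessed by one of finitely many explicit antichains.

\appendices

\section{Supplementary materials for Sec.~\ref{sec:standard}}
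\label{apx:standard}

\begin{proof}[Proof of Lem.~\ref{lem:cover}]
Let $b$ be the number of relation symbols, and put $s=q\,b\,a^a(a+1)^a$. Let $N$ be given by the sunflower lemma for $a$ and $s$. We take $c=aN$.

Start with $K=\emptyset$. As long as some hole has entries outside $K$ at two or more coordinates, select such a hole and add all its entries to $K$. If this stops after fewer than $N$ selections, then $K$ is a cover of size at most $c$.

Otherwise we select $N$ holes. Each has two coordinates whose entries occur in no earlier selected hole. In particular their sets of entries are distinct. By the sunflower lemma, $s$ of these sets have all their pairwise intersections equal to one set $Y$, and $|Y|\le a$.

Classify these $s$ holes by their symbol, by their equality type, and by the partial map from coordinates to $Y$ that records the entries lying in $Y$. There are at most $b\,a^a(a+1)^a$ possibilities. So $q$ of the holes agree in all three respects. Let $R$ and $\sim$ be their symbol and equality type, and let $P$ be the set of coordinates whose entries are outside $Y$.

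The type $\sim$ is not forced, since it is the type of a hole. The set $P$ is a union of $\sim$-classes. Since $q\ge2$, the last selected of the $q$ holes has two coordinates whose entries do not occur in the first. These entries are not in $Y$, so $|P|\ge2$. Hence $p=(R,\sim,P)$ is a shape.

Map the tuple $t_i$ of $S_p(q)$ to the $i$th of the $q$ holes, coordinate by coordinate. This is well defined and injective, because the holes have type $\sim$, agree outside $P$, and have pairwise disjoint sets of entries outside $Y$. The holes of $A$ are closed under $\Gamma_R$, so the map sends every hole to a hole.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:dickson}]
Take an infinite sequence of such structures, and choose in each a cover with a numbering of its points. Passing to a subsequence, we may assume that all have the same cover $K$, with the same relations on it.

The \emph{profile} of a point $x\notin K$ is the set of holes containing $x$, with $x$ replaced by a placeholder. Each such hole has $x$ at one coordinate and points of $K$ at all the others. So there are finitely many possible profiles. Tuples with two or more coordinates outside $K$ are never holes. A structure in the sequence is therefore determined by its number of points of each profile.

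Pass to a further subsequence in which the same profiles occur in every term. By Dickson's lemma, some term $A$ precedes a term $B$ that has at least as many points of each profile. We may regard $A$ as an induced substructure of $B$. Let $f:B\to A$ fix $A$, and send each other point to a point of $A\setminus K$ with the same profile.

Suppose that $(R,f(t))$ is a hole. The tuples $t$ and $f(t)$ have entries outside $K$ at the same coordinates, and agree elsewhere. There is at most one such coordinate, and the two entries there have the same profile. So $(R,t)$ is a hole. Thus $f$ is a retraction, and $A\les B$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:poly}]
Universal points are found by inspection. To test $O\into S_p(|O|)$, try each injective partial map from $O$ to the kernel. There are at most $(|O|+1)^a$ of these. Reject the map if some hole lies entirely in its domain.

Otherwise, link two of the remaining points when they occur in a common hole, and form the connected components. Each hole of $O$ meets exactly one component. Each hole of a sunflower meets exactly one petal, so each component must be mapped into a single petal. There are $|O|$ interchangeable petals, so distinct components can be given distinct petals.

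It remains to check, for each component separately, whether it can be injected into a petal so that the holes meeting it are sent to holes. A petal has at most $a$ points, so there are boundedly many injections to try.
\end{proof}

\section{Supplementary materials for Sec.~\ref{sec:strong}}
\label{apx:strong}

\begin{proof}[Proof of Lem.~\ref{lem:twins}]
Take an infinite sequence of graphs of bounded neighbourhood diversity, and number the twin classes of each. Pass to a subsequence whose terms agree on the number of classes, on which classes are cliques, and on which pairs of classes are joined. By Dickson's lemma, some term $G$ precedes a term $H$ in which each class is at least as large.

Regard $G$ as an induced subgraph of $H$. Fix its vertices, and send every other vertex of $H$ to a vertex of $G$ in the same class. Each edge goes to an edge or to a loop. Since graphs are reflexive this is a retraction, and $G\les H$.
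\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:ramsey}]
Take vertices $x_1,x_2,\ldots$ from distinct twin classes. For $i<j$ choose $y_{ij}\notin\{x_i,x_j\}$ adjacent to exactly one of $x_i$ and $x_j$. By Ramsey's theorem for pairs and triples, we can pass to a subsequence $x_1,\ldots,x_L$, with $L\ge4$ as large as we wish, on which equality and adjacency between $y_{ij}$ and $x_l$ depend only on which of
\[
l<i,\quad l=i,\quad i<l<j,\quad l=j,\quad j<l
\]
holds. Equality is excluded in the second and fourth cases by the choice of $y_{ij}$. It is excluded in the other cases because, for suitable $i$ and $j$, two values of $l$ fall in the same case. So no $y_{ij}$ is among $x_1,\ldots,x_L$.

Let $e_1,\ldots,e_5\in\{0,1\}$ record adjacency in the five cases. Since $e_2\ne e_4$, one of the triples $(e_1,e_2,e_3)$ and $(e_3,e_4,e_5)$ is not constant. In the first case put $y_i=y_{iL}$ and discard $x_L$. In the second put $y_i=y_{1i}$, discard $x_1$, and renumber. In either case there is a non-constant triple $(\alpha,\beta,\gamma)$ that gives the adjacency of $x_l$ and $y_i$ for $l<i$, $l=i$ and $l>i$ respectively. The $y_i$ are distinct, since for $i<j$ the vertices $y_i$ and $y_j$ differ on $x_i$ or on $x_j$.

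If $\alpha=\gamma\ne\beta$, then $u_i=x_i$ and $v_i=y_i$ give the condition $i=j$ or the condition $i\ne j$. If $\alpha=1$ and $\gamma=0$, then $u_i=x_{2i-1}$ and $v_j=y_{2j}$ give the condition $i\le j$. If $\alpha=0$ and $\gamma=1$, then $u_i=y_{2i-1}$ and $v_j=x_{2j}$ give the same condition.

A last application of Ramsey's theorem, to pairs of indices, makes each side a clique or an independent set. Restricting to a subset of the indices preserves each of the three conditions.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:hard}]
Call the two symbols $P$ and $R$. For a possibly empty graph $G$ and $j\ge0$, define a structure $G^{(j)}$. Its points are the vertices of $G$, a point $z$, and $j$ further points. The relation $P$ holds of $z$ alone. The holes of $R$ are the tuples $(x,x,y,y)$ where $x$ and $y$ are equal or adjacent vertices of $G$. The graph $G$ can be recovered from $G^{(j)}$. Let $\mathcal D$ be the class of all $G^{(j)}$ such that $G$ has no induced subgraph in $\mathcal F$.

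Consider a strong image of $G^{(j)}$, viewed as a partition. A tuple $(X_1,X_2,X_3,X_4)$ of parts is a hole of $R$ exactly when every tuple in $X_1\times X_2\times X_3\times X_4$ is one. This forces $X_1=X_2$ and $X_3=X_4$ to be singletons. So the image is $H^{(i)}$ for some $i$, where $H$ is induced by the vertices that form singleton parts. In particular $\mathcal D$ is closed under strong images.

Conversely, if $H$ is an induced subgraph of $G$ and $i\le j$, then sending the surplus points to $z$ shows that $H^{(i)}\les G^{(j)}$. The product of a WQO with $\mathbb N$ is a WQO. Hence $\mathcal D$ is WQO by $\les$ exactly when the graphs with no induced subgraph in $\mathcal F$ are WQO by induced subgraphs.

It remains to give obstructions for $\mathcal D$. Let $q\ge4$ bound the sizes of the members of $\mathcal F$. A structure lies in $\mathcal D$ exactly when $P$ is nonempty and the following conditions hold.
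\begin{compactenum}[(a)]
\item $P$ has at most one point.
\item Each hole of $R$ has the form $(x,x,y,y)$ with $x,y\notin P$, and then $(y,y,x,x)$ and $(x,x,x,x)$ are holes too.
\item The graph described by the holes of $R$ has no induced subgraph in $\mathcal F$.
\end{compactenum}
Let $A\notin\mathcal D$. If $P$ is empty, then the one-point strong image of $A$ is not in $\mathcal D$. Otherwise one of (a)--(c) already fails in an induced substructure with at most $q$ points. Identify all the other points of $A$, if there are any, with one another. The resulting strong image retains that induced substructure, so it is not in $\mathcal D$.

Thus $\mathcal D=\Avs(\Oo)$, where $\Oo$ is the set of structures outside $\mathcal D$ with at most $q+1$ points. This set is finite and computable from $\mathcal F$.
\end{proof}

\end{document}
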